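\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Automorphisms of arbitrary K3 surfaces]{Symplectic and non--symplectic automorphisms of arbitrary K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we determine all the complex K3 surfaces having both a symplectic and a purely non--symplectic automorphism of order $n$. This removes the assumptions that the surface is generic and that $n$ is prime from a theorem of Garbagnati and Sarti. We also find all the pairs $(m,n)$ such that some K3 surface has a purely non--symplectic automorphism of order $m$ and a symplectic one of order $n$. The two automorphisms need not generate a finite group.
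\end{abstract}

\subjclass[2020]{Primary 14J28; Secondary 14J50, 11E39}
\keywords{K3 surfaces, automorphisms, lattices}
\maketitle

\section{Introduction}

An automorphism of finite order of a complex K3 surface multiplies the holomorphic 2--form by a root of unity. It is {\it symplectic} when this root is $1$, and {\it purely non--symplectic} when the root has the same order as the automorphism (cf.\ \cite{N1}). We omit the word ``purely'' from now on.

In \cite[Theorem 1.1]{GS} Garbagnati and Sarti decide, for $n$ prime, when the generic member of a family of K3 surfaces with a non--symplectic automorphism of order $n$ has a symplectic automorphism of order $n$. They also exclude $n=7,8$ for all surfaces, obtain partial results for $n=4,6$, and construct one example for $n=5$ and one--dimensional families for $n=4,6$. Later Brandhorst and Hofmann \cite{BH} classified by computer the finite groups of automorphisms of K3 surfaces up to deformation. Their finite list covers the case in which the two automorphisms generate a finite group. In general they do not, and one is left with the following.

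\begin{quest}
Which K3 surfaces, generic or not, have a symplectic and a non--symplectic automorphism of the same order?
\end{quest}

The answer is read off from the transcendental lattice $T=T_X$, with its quadratic form $Q(x)=x^2/2$. For a prime $p$ put
$$R_p=\{x\in T:\ Q(x)\in p\Z,\ x\cdot T\subset p\Z\},\qquad V_p=T/R_p,\qquad W_p=R_p/pT.$$
We equip $T/pT$ and $V_p$ with $Q \bmod p$, and $W_p$ with $Q/p \bmod p$. A nondegenerate quadratic space of even dimension over $\F_p$ has type $+$ if it is a sum of hyperbolic planes, and type $-$ otherwise. For any quadratic space $V$ over $\F_p$, let $d^{\pm}(V)$ be the least dimension of such a space of type $\pm$ containing $V$; it is given by formula \eqref{eq:d}. Root lattices are negative definite, and we write
$$A(c)=\langle 2c\rangle\oplus\langle 2c\rangle,\qquad P_j=U(2^{\lfloor j/2\rfloor})\oplus U(2^{\lceil j/2\rceil}).$$
We attach to $n$ the following constants:
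$$\begin{array}{|c|c|c|c|c|c|}
\hline
n&2&3&4&5&6\\ \hline
r&14&10&8&6&6\\ \hline
(r_0,\epsilon)&(6,+)&(4,-)&&(2,+)&(2,+)\\ \hline
\end{array}$$

\begin{theorem}\label{main}
Let $X$ be any K3 surface, $T=T_X$, $t=\rank T$ and $n\geq2$. Then $X$ has both a symplectic and a non--symplectic automorphism of order $n$ if and only if $X$ is projective, $n\leq 6$, $T$ has a Hodge isometry of order $n$, and the following conditions hold.
\begin{itemize}
\item[(a)] $t<r$, and $d^+(T/pT)\leq r$ for every prime $p\nmid n$. If $n=4$ and $p\equiv3\bmod 4$, one replaces $d^+$ by $d^-$.
\item[(b)] If $n\neq4$, then for every prime $p\mid n$
$$d^\epsilon(V_p)\leq r_0,\qquad d^\epsilon(V_p)+d^\epsilon(W_p)\leq r,\qquad d^\epsilon(T/pT)\leq 2r-r_0.$$
\item[(c)] If $n=4$, then either $t=2$, or $T\otimes\Z_2$ is isometric to one of
$$\begin{array}{ll}
t=4:& P_3,\ P_4,\ P_5,\ D_4(2),\ D_4(4),\ A(1)\oplus A(\pm4),\\
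&A(-1)\oplus A(\pm2^k),\ A(-2)\oplus A(\pm 2^k)\quad(k\geq1);\\[2pt]
t=6:& A(-1)\oplus P_j\ (j=3,4,5),\quad A(-2)\oplus P_j\ (j=3,4),\\
&A(-1)\oplus A(2)\oplus A(-2).
\end{array}$$
\end{itemize}
\end{theorem}

For $t<r$ the inequality at $p$ in (a) is automatic unless $p\mid\det T$. We prove the theorem order by order in Sections \ref{sec:2}--\ref{sec:6}, together with these consequences.
\begin{itemize}
\item Every projective K3 surface with a symplectic involution has a non--symplectic involution (Theorem \ref{th:2}).
\item There are infinitely many K3 surfaces with both automorphisms of order $5$, and we count them by discriminant (Theorem \ref{th:5}).
\item A generic K3 surface with a non--symplectic automorphism of order $4$ (resp.\ $6$) has a symplectic one of the same order exactly when $T\simeq\langle2\rangle^2$ (resp.\ $T\simeq A_2(-2)$ or $U(2)\oplus U(6)$), cf.\ Theorems \ref{th:4} and \ref{th:6}. This completes \cite[Theorem 1.1]{GS} in its original, generic, form.
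\item For $n=3,4,6$ the upper bounds $3,2,1$ of \cite{GS} on the number of moduli are attained by infinitely many families, on which the two automorphisms can only generate an infinite group (Proposition \ref{families}).
\end{itemize}
In Section \ref{sec:mn} we drop the requirement that the orders agree. Here $\varphi$ is the Euler function.

\begin{theorem}\label{pairs}
Let $m,n\geq2$. There is a K3 surface with a non--symplectic automorphism of order $m$ and a symplectic automorphism of order $n$ exactly in the following cases:
\begin{itemize}
\item $n=2$, and $\varphi(m)\leq10$ or $m=28$;
\item $n=3$, and $\varphi(m)\leq6$ or $m=15,30$;
\item $n=4,5,6$ and $\varphi(m)\leq4$;
\item $n=7,8$ and $\varphi(m)\leq2$.
\end{itemize}
If a projective K3 surface $X$ has a symplectic automorphism of finite order $n\geq3$, then every Hodge isometry of $T_X$ is induced by an automorphism of the same order. This is false for $n=2$.
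\end{theorem}

The main tool is Theorem \ref{lift}, which lifts Hodge isometries to automorphisms. It relies on the description of isometries by hermitian lattices, as do \cite{Br} and \cite{BH}. The closest earlier result is due to Bayer--Fluckiger \cite[Theorem 16.2]{BF}, who obtains such liftings for surfaces with complex multiplication by $\Z[\zeta_p]$, $p=3,7,11$.

\section{Automorphisms and Hodge isometries}

Let $\Lambda=U^3\oplus E_8^2$, and write $L_p=L\otimes\Z_p$ for a lattice $L$. We use the following facts (cf.\ \cite{N1}, \cite[Theorem 1.14.4]{N2}, \cite{Mo}, \cite{Hu}). A K3 surface with a non--symplectic automorphism is projective. If $X$ is projective, the Hodge isometries of $T_X$ form a finite cyclic group acting faithfully on $H^{2,0}(X)$, and one of order $m$ has the cyclotomic polynomial $\Phi_m$ as minimal polynomial. An even lattice of signature $(2,t-2)$ with $t\leq10$ has a primitive embedding in $\Lambda$, unique up to isometry. Hence every irreducible Hodge structure of K3 type on it is the transcendental lattice of exactly one K3 surface.

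The next two lemmas are standard.

\begin{lemma}\label{weyl}
Let $G$ be a Hodge isometry of $H^2(X,\Z)$ with $G^m=1$ which fixes a class $h\in NS(X)$ with $h^2>0$. Then $X$ has an automorphism $\eta$ with $\eta^m=1$ and $\eta^*=G$ on $T_X$.
\end{lemma}

\begin{proof}
The Weyl group acts trivially on $T_X$. After changing the sign of $h$ and conjugating $G$, we may thus assume that $h$ is nef. The group $W_h$ generated by the reflections in the roots of $NS(X)$ orthogonal to $h$ acts simply transitively on the chambers whose closure contains $h$. So $G=wG'$, where $w\in W_h$ and $G'$ preserves the ample cone and $h$. Since $G'$ normalizes $W_h$, we get $G'^m\in W_h$, hence $G'^m=1$. Now apply the Torelli theorem to $G'$.
\end{proof}

Let $m\geq3$. A {\it $\Phi_m$--lattice} is an even lattice with an isometry $g$ such that $\Phi_m(g)=0$. It is a module over $\OO=\Z[\zeta]$, where $\zeta=\zeta_m$ acts as $g$. Let $E=\Q(\zeta)$, let $F$ be its maximal real subfield, let $\delta$ generate the different of $F$, and put $\theta=\zeta-\zeta^{-1}$. The different of $E$ is $(\delta\theta)$, so
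$$x\cdot y=\Tr_{E/\Q}(\delta^{-1}h(x,y))$$
for a unique hermitian form $h$ with values in $\theta^{-1}\OO$. The norms $a\bar a$, $a\in\OO$, span $\OO_F$. Therefore evenness means that $h(x,x)\in\OO_F$ for all $x$.

Suppose that $G\in O(\Lambda)$ satisfies $G^m=1$, and put $L=\ker\Phi_m(G)$ and $\Psi(x)=(x^m-1)/\Phi_m(x)$. Since $\Lambda$ projects onto $L^\vee$ and $\Psi(G)\Lambda\subset L$,
\begin{equation}\label{eq:kill}
\Psi(\zeta)L^\vee\subset L,\quad\mbox{and in particular}\quad mL^\vee\subset L.
\end{equation}

\begin{lemma}\label{hasse}
Assume that a lattice $T$ embeds in a lattice $M$ over $\R$, and embeds primitively over $\Z_p$ for every $p$. Then $T$ embeds primitively in a lattice $M'\subset M\otimes\Q$ in the genus of $M$. If $T$ is a $\Phi_m$--lattice, $G\in O(M)$ has finite order and the local embeddings are equivariant, then $M'$ can be chosen $G$--stable and the embedding equivariant.
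\end{lemma}

\begin{proof}
The Hasse principle for quadratic, resp.\ hermitian, forms \cite[Chapters 6, 10]{Sc} gives an embedding of $T\otimes\Q$ in $M\otimes\Q$, resp.\ in $\ker\Phi_m(G)\otimes\Q$. For almost all $p$, $T_p$ is then a primitive sublattice of $M_p$, and we put $\gamma_p=1$. For the other $p$, Witt's theorem gives an isometry $\gamma_p$ of $M\otimes\Q_p$, commuting with $G$ in the second case, such that $T_p$ is primitive in $\gamma_pM_p$. Define $M'$ by $M'_p=\gamma_pM_p$.
\end{proof}

\begin{lemma}\label{herm}
Let $T,L$ be $\Phi_m$--lattices with $\rank L\geq2\rank T$. If $L_p$ is unimodular, then $T_p$ has a primitive equivariant embedding in $L_p$.
\end{lemma}

\begin{proof}
We work at one place of $F$ above $p$. We claim that a unimodular $L$ of $\OO$--rank at least $2$ contains $e,f$ with $h(e,e)=h(f,f)=0$ and $h(e,f)=\theta^{-1}$. At a split place this is clear, as $L$ is the sum of two totally isotropic modules in perfect duality. At any other place, $h(x,x)$ is a quadratic form over $\OO_F$ in at least four variables, nondegenerate modulo the prime. By Hensel's lemma it has a nontrivial zero $e$, which we take primitive over $\OO$. Choose $f$ with $h(e,f)=\theta^{-1}$ and replace it by $f-h(f,f)\zeta e$. This vector is isotropic, because $\Tr_{E/F}(\zeta/\theta)=1$.

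The plane spanned by $e,f$ splits off. If $x_1,\dots,x_k$ is a local $\OO$--basis of $T$, we thus find $k$ orthogonal pairs $e_i,f_i$. The required embedding is
$$x_i\mapsto f_i+\zeta h(x_i,x_i)e_i+\sum_{j>i}\theta h(x_i,x_j)e_j.$$
\end{proof}

\begin{lemma}\label{j0}
On an elliptic K3 surface $y^2=x^3+f(s)$ let $\alpha(x,y,s)=(\zeta_3x,-y,s)$. Then $\ker\Phi_6(\alpha^*)$ is the orthogonal complement of the trivial lattice.
\end{lemma}

\begin{proof}
The quotients by $\alpha^2$ and by $\alpha^3$ are birationally ruled over the $s$--line. So the classes invariant under $\alpha^2$ or $\alpha^3$ are rational combinations of the zero section and of fibre components. On the other hand $\alpha$ permutes the components of each fibre with order at most $3$, so it has no eigenvalue of order $6$ on the trivial lattice.
\end{proof}

For $m=5,8,12$ let $B_m$ be the $\Phi_m$--lattice with basis $v_i=g^iv_0$, $0\leq i\leq3$, and $v_i\cdot v_j=c_{|i-j|}$, where $(c_0,\dots,c_3)$ is respectively
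$$(0,1,-1,-1),\qquad(0,1,0,-1),\qquad(0,1,0,0).$$
Let $B_{10}$ be $B_5$ with the isometry $-g$. Splitting off $\langle v_0,v_1\rangle$ gives $B_m=U\oplus C_m$, with $C_5=C_{10}=\left[\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right]$, $C_8=U(2)$ and $C_{12}=U$.

\begin{theorem}\label{lift}
Let $X$ be a projective K3 surface of Picard number at least $12$ and let $g$ be a Hodge isometry of $T=T_X$ of order $m$. Assume that $\varphi(m)\neq8$, or that $m\in\{15,30\}$ and $5\nmid\det T$. Then $g$ is induced by an automorphism of order $m$.
\end{theorem}

\begin{proof}
We have $\varphi(m)\mid t\leq10$. By Lemma \ref{weyl} and the uniqueness of the embedding of $T$, it suffices to embed $T$ primitively in a copy of $\Lambda$ so that $g$ extends to an isometry of order $m$ fixing a vector of positive square. For $m=2$, embed $T$ in $U^2\oplus E_8^2$ by \cite[Theorem 1.12.4]{N2}, and take $-1$ on this lattice and $1$ on the remaining $U$.

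Let $m\geq3$. We construct $G\in O(\Lambda)$ of order $m$, fixing a vector of positive square, such that $L=\ker\Phi_m(G)$ has signature $(2,*)$ and $T_p$ embeds primitively and equivariantly in $L_p$ for all $p$. The argument will apply equally to every generator of $\langle G\rangle$. Each of $T$ and $L$ is negative definite at all real places of $F$ but one, and we choose the generator for which these two places agree. Then $T\otimes\R$ embeds equivariantly in $L\otimes\R$, and Lemma \ref{hasse} concludes.

{\it Case $m=3,4,6,7,9,11,14,18,22$.} By \cite{Ko}, for $N=66,44,42,36$ there is a K3 surface with unimodular transcendental lattice of rank $\varphi(N)$ and an automorphism of order $N$ acting trivially on the N\'eron--Severi group. Take for $G$ a suitable power. For $m=3,4,6,11,22$ this gives a unimodular $L$ of rank $20$. For $m=7,9,14,18$ it gives one of rank $12$, while $t=6$. Apply Lemma \ref{herm}.

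{\it Case $m=5,8,10,12$.} Here $t\leq8$. The Weyl group of $E_8$ has elements with characteristic polynomials $\Phi_{20}$ and $\Phi_{24}$, so $E_8$ is a $\Phi_m$--lattice. Glue $B_m$ and $C_m(-1)$ to obtain $U^3$. The discriminant form of $C_m(-1)$ has at most one nontrivial isometry, and it is induced by an involution fixing a vector of positive square. Hence the isometry of $B_m$ extends to $U^3$, with order $m$ and with a fixed vector of positive square. We obtain $G$ with $L=B_m\oplus E_8^2$. Apply Lemma \ref{herm} to $E_8^2$.

{\it Case $m=15,30$.} Here $t=8$. The surface $y^2=x^3+(s^5-1)(s^5-2)$ has a single reducible fibre, of type $IV$ over $\infty$. Let $\alpha$ be as in Lemma \ref{j0} and $\beta(x,y,s)=(x,y,\zeta_5s)$. Then $\beta$ acts trivially on the trivial lattice $U\oplus A_2$. Its fixed locus lies in the fibres over $0$ and $\infty$ and has Euler characteristic $0+4$. By the Lefschetz formula its invariant lattice $S$ has rank $6$. Take $G=(\alpha\beta)^*$ or its square. By Lemma \ref{j0}, $L=S^\perp$, of rank $16$. The group $L^\vee/L\simeq S^\vee/S$ is killed by $5$, and has at most two generators because $S\supset U\oplus A_2$.

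Lemma \ref{herm} thus applies for $p\neq5$. The unique prime of $F$ above $5$ is inert in $E$, with residue field $\F_{25}$ in $E$. The form $h$ of $L$ is not zero modulo this prime, as otherwise $L^\vee/L$ would need four generators. So $h(x,x)$ is a unit for some $x\in L_5$. All local units are norms and $T_5$ is unimodular of $\OO$--rank one, so $x$ spans a primitive copy of $T_5$.
\end{proof}

\section{K3 surfaces with a symplectic automorphism}

A symplectic automorphism of finite order has order $n\leq8$, and its invariant lattice $M_n\subset\Lambda$ depends only on $n$. Put $\Omega_n=M_n^\perp$. A projective K3 surface has a symplectic automorphism of order $n$ if and only if $\Omega_n$ embeds primitively in its N\'eron--Severi group \cite[Theorems 4.7, 4.15]{N1}. One has $\Omega_2=E_8(2)$, and by \cite{Mo}, \cite{GS1}, \cite{GS2} (cf.\ also \cite{Ha})
$$\begin{array}{lll}
M_2=U^3\oplus E_8(2),& M_3=U\oplus U(3)^2\oplus A_2^2,& M_4=U\oplus U(4)^2\oplus A(-1),\\
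M_5=U\oplus U(5)^2,& M_6=U\oplus U(6)^2,& M_7=U(7)\oplus\left[\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right],
\end{array}$$
and $M_8=U(8)\oplus\langle2\rangle\oplus\langle4\rangle$. The constant $r$ of Theorem \ref{main} is $\rank M_n$.

\begin{prop}\label{local}
A projective K3 surface $X$ has a symplectic automorphism of order $n$, $2\leq n\leq8$, if and only if $t<\rank M_n$ and $T_p$ embeds primitively in $(M_n)_p$ for every prime $p$.
\end{prop}

\begin{proof}
The invariant lattice contains $T$ and an ample class, so the conditions are necessary. Conversely, Lemma \ref{hasse} embeds $T$ primitively in a lattice $M'$ in the genus of $M_n$. Glue $M'$ and $\Omega_n$ to a copy of $\Lambda$. The complement $N$ of $T$ in it contains $\Omega_n$ primitively and lies in the genus of $NS(X)$. It remains to see that $N\simeq NS(X)$.

By \cite[Theorem 1.14.2]{N2}, an even indefinite lattice of rank $\rho\geq3$ is unique in its genus under two conditions. The $p$--length of its discriminant group must be at most $\rho-2$ for $p$ odd; and if the $2$--length is $\rho$, the discriminant form must split off that of $U(2)$ or $A_2(2)$. If $t\leq10$, all lengths are at most $t\leq\rho-2$. Otherwise $n=2$ and $N\supset E_8(2)$, so the $p$--length is at most $\rho-8$ for $p$ odd. If the $2$--length is $\rho$, then $N(1/2)$ is integral and $E_8(2)$ is an orthogonal summand of $N$.
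\end{proof}

For $n=7,8$ we get $t\leq3<\varphi(n)$. This gives the bound $n\leq6$ in Theorem \ref{main}, as in \cite{GS}.

For a quadratic space $V$ over $\F_p$ let $\rad V=\{x:Q(x)=0,\ x\cdot V=0\}$. Witt's theorem gives
\begin{equation}\label{eq:d}
d^\epsilon(V)=\dim V+\dim\rad V+
\begin{cases}0&\mbox{if $V/\rad V$ has type $\epsilon$,}\\
1&\mbox{if $\dim V/\rad V$ is odd,}\\
2&\mbox{if $V/\rad V$ has type $-\epsilon$.}\end{cases}
\end{equation}
The zero space has type $+$. Let $M$ be an even unimodular $\Z_p$--lattice of even rank whose reduction has type $\epsilon$, and let $A$ be a free $\Z_p$--module with a quadratic form. By Hensel's lemma, injective isometries $A/pA\to M/pM$ lift to $\Z_p$ (cf.\ \cite[\S15]{Kn}). Therefore
\begin{equation}\label{eq:hensel}
A\mbox{ embeds primitively in }M\iff d^\epsilon(A/pA)\leq\rank M.
\end{equation}

\begin{lemma}\label{twostep}
Let $M=K_0\oplus K_1(p)$, where $K_0,K_1$ are even unimodular $\Z_p$--lattices of type $\epsilon$ and of even ranks $r_0,r_1\geq2$. Then $T_p$ embeds primitively in $M$ if and only if
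$$d^\epsilon(V_p)\leq r_0,\qquad d^\epsilon(V_p)+d^\epsilon(W_p)\leq r_0+r_1,\qquad d^\epsilon(T/pT)\leq r_0+2r_1.$$
\end{lemma}

\begin{proof}
Write $d=d^\epsilon$, $V=V_p$, $W=W_p$ and $k=(r_0-d(V))/2$. Since $d(T/pT)=d(V)+2\dim W$, the three inequalities say that $k\geq0$, $d(W)\leq r_1+2k$ and $\dim W\leq r_1+k$. We first show that they are equivalent to
\begin{itemize}
\item[$(*)$] $W$ has a subspace $W'$ of codimension at most $k$ with $d(W')\leq r_1$.
\end{itemize}
A quadratic form differs from the pull--back of its restriction to a hyperplane by a product of two linear forms. So passing to a hyperplane lowers $d$ by at most $2$, and $(*)$ implies the inequalities. For the converse we use induction on $k$, and may assume $d(W)>r_1$. If $W$ is nondegenerate of type $\epsilon$, take a nondegenerate $W'$ of type $\epsilon$ and dimension $r_1$. Otherwise some hyperplane lowers $d$ by $2$. If $\rad W\neq0$, take a complement of a vector of $\rad W$. If $\rad W=0$, take a hyperplane of type $\epsilon$ when $\dim W$ is odd, and the orthogonal of a vector with $Q\neq0$ when $W$ has type $-\epsilon$.

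Suppose that $T_p\subset M$ is primitive, and let $W'$ be the kernel of $T/pT\to K_0/pK_0$. Then $W'\subset W$, and $W'$ embeds isometrically in $K_1/pK_1$. Moreover $(T/pT)/W'$ embeds in $K_0/pK_0$, so $d(V)+2\dim(W/W')\leq r_0$. This is $(*)$.

Conversely assume $(*)$, and write $T_p=A\oplus B$ as a module, with $B$ lifting $W'$. By \eqref{eq:hensel} there is a primitive isometric embedding $\phi:A\to K_0$. Since $A\cdot B\subset p\Z_p$, there is a linear map $\chi:B\to K_0$ with $\phi(a)\cdot\chi(b)=(a\cdot b)/p$. By \eqref{eq:hensel} again there is a primitive embedding $\psi:B\to K_1$ with $Q(\psi(b))=Q(b)/p-pQ(\chi(b))$. The map $a+b\mapsto(\phi(a)+p\chi(b),\psi(b))$ is isometric and injective modulo $p$.
\end{proof}

\begin{theorem}\label{crit}
Let $n\in\{2,3,5,6\}$. A projective K3 surface has a symplectic automorphism of order $n$ if and only if it satisfies {\rm(a)} and {\rm(b)} of Theorem \ref{main}. It has one of order $4$ if and only if {\rm(a)} holds for $n=4$ and $T_2$ embeds primitively in $(M_4)_2$.
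\end{theorem}

\begin{proof}
For $p\nmid n$ the lattice $(M_n)_p$ is unimodular. Its type is $+$, except when $n=4$ and $p\equiv3\bmod4$. For $p\mid n$ and $n\neq4$ it equals $K_0\oplus K_1(p)$, where $(K_0,K_1)$ is $(U^3,U^4)$ for $n=2$, $(U\oplus\langle-2\rangle^2,U^2\oplus\langle-2\rangle^2)$ for $n=3$, and $(U,U^2)$ for $n=5,6$. Apply Proposition \ref{local}, \eqref{eq:hensel} and Lemma \ref{twostep}.
\end{proof}

\begin{lemma}\label{eigen}
Let $T$ be a $\Phi_m$--lattice and assume that the prime--to--$p$ part $m'$ of $m$ is at least $3$. Then $V_p$ is nondegenerate. The eigenvalues of $g$ on it are primitive $m'$--th roots of unity, and their set is stable under $\lambda\mapsto\lambda^p$ and $\lambda\mapsto\lambda^{-1}$. If $3\mid m$ and $p\equiv2\bmod3$, then $V_p$ has even dimension and type $(-1)^{\dim V_p/2}$.
\end{lemma}

\begin{proof}
Modulo $p$, $\Phi_m$ is a power of $\Phi_{m'}$. The kernel of the bilinear form on $V_p$ is zero for $p$ odd. For $p=2$ it is at most a line, hence fixed by $g$, hence zero. The assertion on the eigenvalues follows. In the last case $g^{m/3}$ makes $V_p$ a hermitian space over $\F_{p^2}$, so $V_p$ is a sum of anisotropic planes.
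\end{proof}

\section{Order two}\label{sec:2}

By Theorem \ref{crit}, the case $n=2$ of Theorem \ref{main} reduces to the following.

\begin{theorem}\label{th:2}
A projective K3 surface with a symplectic involution has a non--symplectic involution.
\end{theorem}

\begin{proof}
We have $E_8(2)\subset NS(X)$. Choose $h\in NS(X)$ orthogonal to it, with $h^2>0$ and $4\mid h^2$. The lattice $E_8$ is unique in its genus and is $U^4$ over every $\Z_p$. By Lemma \ref{hasse} there is thus a primitive $v\in E_8(2)$ with $v^2=-h^2$. Take $w\in E_8(2)$ with $v\cdot w=2$. The classes $f=h+v$ and $f'=w-(w^2/4)f$ span a lattice $S\simeq U(2)$. Since $2S^\vee\subset S$, the involution equal to $1$ on $S$ and to $-1$ on $S^\perp$ preserves $H^2(X,\Z)$. It is a Hodge isometry fixing $f+f'$, and Lemma \ref{weyl} applies.
\end{proof}

\begin{rem}
If $NS(X)$ is $2$--elementary with invariants $(\rho,a,1)$, then $d^+(V_2)=24-\rho-a$. The first inequality in (b) becomes the condition $a>16-\rho$ of \cite[Theorem 1.1]{GS}.
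\end{rem}

\section{Orders three and five}\label{sec:5}

For $n=3,5$ condition (a) gives $t\leq9$, so Theorem \ref{main} follows from Theorems \ref{lift} and \ref{crit}. For $n=5$ the surfaces are rigid, and we can list them. Their parametrization by ideals is the one of \cite{Br} and \cite{BF}.

\begin{theorem}\label{th:5}
If $X$ has a symplectic and a non--symplectic automorphism of order $5$, then $\det T_X$ is $5^3N^2$ or $5^5N^2$, where all the prime factors of $N\geq1$ are congruent to $1$ modulo $5$. For each of these values there are exactly $2^{\omega(N)}$ such surfaces up to isomorphism, where $\omega(N)$ is the number of distinct prime factors of $N$.
\end{theorem}

\begin{proof}
By (a), $t=4$. Let $g$ be the Hodge isometry acting on $H^{2,0}$ as $\zeta=e^{2\pi i/5}$, and take $\delta=\sqrt5$. As $\OO$ is principal, $T\simeq\OO$ with $h(x,y)=ax\bar y$, $a\in\OO_F$. The Hodge--Riemann relations say that $a$ is totally positive. In $\Q(\sqrt5)$ every nonzero ideal has a totally positive generator, unique up to the square of a unit. So the projective K3 surfaces with $t=4$ and a Hodge isometry of order $5$ correspond bijectively to the nonzero ideals $(a)\subset\OO_F$. We have $T^\vee/T\simeq\OO/(a\theta)$ and $\det T=5N_{F/\Q}(a)^2$.

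Let $p\neq5$ divide $N_{F/\Q}(a)$. If $p\mid a$, then $d^+(T/pT)=8$. Otherwise $p\equiv\pm1\bmod5$, and exactly one prime of $F$ above $p$ divides $a$. Then $V_p$ is a plane, hyperbolic if $p\equiv1$ and anisotropic if $p\equiv-1$. Accordingly $d^+(T/pT)$ is $6$ or $8$.

Let $j$ be the valuation of $a$ at $\sqrt5$. The elementary divisors of $T_5$ are $(1,1,1,5)$, $(1,5,5,5)$, $(5,5,5,25)$ for $j=0,1,2$. For $j\geq3$ all are divisible by $5$, and at least three by $25$. In these four cases $(d^+(V_5),d^+(W_5))$ is $(4,2)$, $(2,4)$, $(0,6)$, $(0,8)$. So (b) holds exactly for $j=1,2$.

Hence the admissible ideals are $(\sqrt5)^j\mathfrak b$, with $j=1,2$ and $\OO_F/\mathfrak b\simeq\Z/N\Z$ for $N$ as in the statement. There are $2^{\omega(N)}$ choices of $\mathfrak b$.
\end{proof}

\section{Order four}\label{sec:4}

By Theorems \ref{lift} and \ref{crit}, the case $n=4$ of Theorem \ref{main} follows from the next proposition. In it and in its proof all lattices are over $\Z_2$. We write the form of $M=(M_4)_2$ as
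$$Q=xy-u^2-v^2+4Q_0(z),\qquad Q_0(z)=z_1z_2+z_3z_4,\quad z\in U^2.$$

\begin{prop}\label{dyadic}
A $\Phi_4$--lattice $T$ over $\Z_2$ of rank $t\leq6$ embeds primitively in $M$ if and only if it satisfies condition {\rm(c)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
By the classification of hermitian lattices over $\Z_2[i]$ \cite{Ja}, $T$ is an orthogonal sum of lattices $A(\pm2^k)$, $P_k$ and $D_4(2^k)$, with $k\geq0$. The form of $D_4$ is $(a^2+ab+b^2)+2(c^2+cd+d^2)$. Comparing $2$--adic symbols \cite[Chapter 15]{CS} one finds
\begin{equation}\label{eq:iso}
\begin{array}{l}
A(c)\oplus A(c')\simeq A(-c)\oplus A(-c')\quad\mbox{if }c'/c\in\{\pm1,\pm2\},\\
A(2)\oplus A(-2)\simeq\langle4\rangle\oplus\langle-4\rangle\oplus U(4),\\
A(2)\oplus A(-2)^2\simeq A(-2)\oplus P_4,\\
A(c)\oplus D_4(2)\simeq A(-c)\oplus P_3\quad\mbox{if }c=1,2.
\end{array}
\end{equation}

{\it Step 1: the listed lattices embed.} The primitive sublattices $y=0$ and $y=-2z_2$ of $M$ are orthogonal sums $L\oplus\Z_2f$ with $f^2=0$, where $L=A(-1)\oplus P_4$ and $L=A(-1)\oplus P_3$ respectively. A sublattice of index two of $L$ has the form $\lambda^{-1}(2\Z_2)$ with $\lambda:L\to\Z_2$ onto, and it embeds primitively by $l\mapsto l+\frac12\lambda(l)f$. By \eqref{eq:iso} this gives all the listed lattices of rank $6$. Among their summands are $P_3,P_4,P_5$, $A(-1)\oplus A(\pm2)$ and $A(-2)\oplus A(\pm2)$.

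In the same way $A(-1)$ and $A(-2)$ embed primitively in $U\oplus A(-1)$. Since $A(4c)$ embeds primitively in $U(4)^2$, this settles $A(-1)\oplus A(4c)$ and $A(-2)\oplus A(4c)$. For the remaining lattices, with coordinates $a,b,c,d$, take
$$\begin{array}{|c|c|c|}
\hline
T&(x,y,u,v)&Q_0(z)\\ \hline
D_4(2)&(a,\,2b,\,a+b,\,a+b)&a^2+ab+b^2+c^2+cd+d^2\\ \hline
D_4(4)&(d,\,8c+8d,\,2c,\,0)&a^2+ab+b^2+3c^2\\ \hline
A(1)\oplus A(\pm4)&(a+b,\,2b-2a,\,a+2c,\,b)&a^2+ac+c^2\pm(c^2+d^2)\\ \hline
\end{array}$$
By \eqref{eq:hensel}, each form in the last column, in the variables it involves, embeds primitively in $U^2$. The resulting map $T\to M$ is isometric and injective modulo $2$. Finally, every $A(\pm2^k)$ is a summand of a listed lattice, which covers $t=2$.

{\it Step 2: a necessary condition.} Let $T\subset M$ be primitive. The bilinear form of $M/2M$ has rank $2$, so $P_0$ is not a summand of $T$. Nor are $P_1$ and $D_4$. Indeed, these have the form $N\oplus N(2)$ with $N$ an even unimodular plane. First $N$ and then $N(2)$ would split off $M$, leaving a $4$--modular lattice. Every element of order $2$ of $M^\vee/M$ would then have integral square, whereas $A(-1)$ provides one of square $-1/2$.

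So all products in $T$ are even; this is the only property of $T$ used in the rest of this step. One of $x$, $y$, $x+y$ is even on $T$. Using the exchange of $x$ and $y$ and the isometry $(x,y,u)\mapsto(x,y+2u+x,u+x)$, we may assume $y=2y'$. Thus $T\subset I\oplus U(4)^2$, where $I$ has the form $2xy'-u^2-v^2$. Let $\phi:T\to I$ be the projection.

On $\bar I=I/2I$ we have the function $q=Q\bmod4$ and the nondegenerate pairing $\langle i,j\rangle=(i\cdot j)/2\bmod2$. In the coordinates $(x,y',u,v)$ one checks:
\begin{itemize}
\item The nontrivial zeros of $q$ are $(1,0,0,0)$, $(0,1,0,0)$, $(1,1,1,1)$. No two of them are orthogonal. If $e$ is one of them, $q$ takes the values $0,3,3,2$ on the plane $e^\perp/e$.
\item $q=1$ only at $(1,1,1,0)$ and $(1,1,0,1)$. Their sum $w=(0,0,1,1)$ satisfies $\langle w,i\rangle=\langle i,i\rangle\equiv q(i)\bmod2$ for all $i$.
\end{itemize}
Put $R=\{l\in T:Q(l)\in4\Z_2,\ l\cdot T\subset4\Z_2\}$, and give $W=R/2T$ the alternating form $(l\cdot l')/4\bmod2$. Let $\kappa(W)=\dim W+\dim\rad W$. This is the least dimension of a symplectic space containing $W$, and it drops by at most $2$ on a hyperplane.

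Let $W'$ be the kernel of $T/2T\to\bar I$. Then $W'\subset W$. By primitivity $z$ embeds $W'$ in $U^2/2U^2$, preserving the alternating forms, so $\kappa(W')\leq4$. Moreover $q$ vanishes on the image of $W$ in $\bar I$, which is orthogonal to the image of $T$. Hence
\begin{itemize}
\item[$(\dagger)$] either $W'=W$ and $\kappa(W)\leq4$; or $W'$ is a hyperplane of $W$, $\kappa(W)\leq6$, and $(T/R,\,Q\bmod 4)$ embeds in a plane with values $0,3,3,2$.
\end{itemize}
The number $\kappa(W)$ is additive over orthogonal sums with at most one summand $A(\pm2)$. Its values are
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
A(\pm1)&A(\pm2)&A(4c)&P_2&P_3,\,D_4(2)&P_4&P_5,\,D_4(4)\\ \hline
0&2&4&0&2&4&6\\ \hline
\end{array}$$
and it is $8$ for $P_k$ with $k\geq6$ and for $D_4(2^k)$ with $k\geq3$.

{\it Step 3: rank four.} If $T=P_2$ or $A(\pm1)\oplus A(\pm1)$, then $W=0$ and $T/2T\simeq\bar I$. This is impossible: in the first case $Q$ is even, and in the second $Q\bmod4$ has $2$ or $6$ zeros on $T/2T$, while $q$ has $4$. By $(\dagger)$ and \eqref{eq:iso}, it remains to exclude $A(1)\oplus A(8c)$ and $A(2)\oplus A(8c)$.

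In both cases the form on $W$ vanishes. We claim that $\dim W'=2$ and that some $l_0\in T$ satisfies
$$\phi(l_0)\equiv w\bmod 2I,\qquad Q(l_0)\equiv2\bmod8,\qquad l_0\cdot l\equiv Q(l)\bmod8,$$
for $l$ in a set of representatives of $W'$. For $A(1)\oplus A(8c)$, $(\dagger)$ gives $W'=W$. Take for $l_0$ the sum of the two basis vectors of $A(1)$, and take the representatives in $A(8c)$. For $A(2)\oplus A(8c)$ we have $\dim W=3$, so $\dim W'=2$. The image of $T$ in $\bar I$ is then a plane equal to its own orthogonal, so it contains $w$. Let $l_0$ map to $w$. As $q(w)=2$, the two $A(2)$--coordinates of $l_0$ have different parities, while those of any $l\in R$ have the same parity. The congruences follow.

Write $\phi(l)=2i$. Modulo $2$ we have
$$(l_0\cdot l)/4\equiv\langle w,i\rangle+z(l_0)\cdot z(l),\qquad Q(l)/4\equiv q(i)+Q_0(z(l)).$$
So $z(l_0)\cdot z=Q_0(z)$ for all $z$ in the Lagrangian plane $Z=z(W')\subset\F_2^4$. Compute the sum of $(-1)^{Q_0(z)}$ over $\F_2^4$, which is $4$, one coset of $Z$ at a time. Only $z(l_0)+Z$ contributes, and it contributes $4(-1)^{Q_0(z(l_0))}$. Thus $Q_0(z(l_0))$ is even, and $Q(l_0)\equiv Q(\phi(l_0))\equiv-2\bmod8$. This is a contradiction.

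{\it Step 4: rank six.} Since $\det T$ is a square, the complement of $T$ in $M\otimes\Q_2$ is a hyperbolic plane. So $T\simeq U^2\oplus A(-1)$ over $\Q_2$. Moreover Step 3 applies to every summand of rank four. Below, $c$ and the $c_i$ are of the form $\pm2^k$.

Let $T=A(c)\oplus P$ with $P\in\{P_3,P_4,P_5,D_4(2),D_4(4)\}$. The rational condition gives $c<0$ in the first three cases and $c>0$ in the last two. Then $(\dagger)$ gives $|c|\leq2$ for $P_3$, $P_4$ and $D_4(2)$, gives $c=-1$ for $P_5$, and excludes $D_4(4)$. By \eqref{eq:iso}, $T$ is in the list.

Let $T=A(c_1)\oplus A(c_2)\oplus A(c_3)$ with $|c_1|\leq|c_2|\leq|c_3|$. The rational condition gives $c_1c_2c_3>0$, and Step 3 gives $|c_2|=2$. Suppose $|c_3|\geq4$. If $|c_1|=1$, then $\kappa(W)=6$ and $\dim T/R=3$. If $|c_1|=2$, then $\dim W=5$ and $\kappa(W)=8$. Both contradict $(\dagger)$. So $|c_3|=2$, and by \eqref{eq:iso} $T$ is $A(-1)\oplus A(2)\oplus A(-2)$ or $A(-2)\oplus P_4$.
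\end{proof}

A surface $X$ with a non--symplectic automorphism $\eta$ of order $n$ is {\it generic} if $T_X=\ker\Phi_n(\eta^*)$. This holds for a very general deformation of any pair $(X,\eta)$.

\begin{theorem}\label{th:4}
A generic K3 surface with a non--symplectic automorphism of order $4$ has a symplectic automorphism of order $4$ if and only if $T_X\simeq\langle2\rangle^2$.
\end{theorem}

\begin{proof}
By \eqref{eq:kill}, $T_X$ is $2$--elementary. No lattice of rank $4$ or $6$ in (c) is $2$--elementary. In rank $2$ the only possibility is $A(1)=\langle2\rangle^2$, which satisfies (a).
\end{proof}

This surface is the rigid example of \cite[Proposition 7.1]{GS}.

\section{Order six}\label{sec:6}

For $n=6$, Theorem \ref{main} follows from Theorems \ref{lift} and \ref{crit}. This completes its proof.

\begin{theorem}\label{th:6}
A generic K3 surface with a non--symplectic automorphism of order $6$ has a symplectic automorphism of order $6$ if and only if $T_X$ is $A_2(-2)$ or $U(2)\oplus U(6)$. The two cases occur, with the automorphism $\alpha$ of Lemma \ref{j0}, for
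$$y^2=x^3+s^3(s-1)^4\qquad\mbox{and}\qquad y^2=x^3+s^3(s-1)^3(s-\lambda)^2,$$
where $\lambda$ is very general.
\end{theorem}

\begin{proof}
Assume (a) and (b). Then $t=2$ or $4$, and $V_2=0$ by Lemma \ref{eigen}. So $T=T'(2)$ with $T'$ even. By \eqref{eq:kill}, $2(1+\zeta_6)$ kills $T^\vee/T$. Hence the discriminant group of $T'$ is $(\Z/3\Z)^a$ with $a\leq t/2$. If $t=2$, this forces $T'\simeq A_2(-1)$. If $t=4$, then $\dim V_3\leq2$ gives $a=2$. An even indefinite $3$--elementary lattice of rank $4$ is determined by its signature and by $a$ (cf.\ \cite[Theorem 1.1]{AST}), so $T'\simeq U\oplus U(3)$.

Conversely, write the form of $M_6$ as $xy+6Q_0(z)$. The forms $2(a^2+ab+b^2)$ and $2ab+6cd$ embed primitively by
$$(x,y;z)=(a-b,\,2a-2b;\,a,b,0,0)\qquad\mbox{and}\qquad(x,y;z)=(a,\,2b;\,c,d,b,0).$$

The two surfaces have trivial lattices $U\oplus D_4\oplus E_6\oplus E_8$ and $U\oplus D_4^2\oplus A_2\oplus E_6$. These are primitive, since the torsion sections inject both in $(\Z/2\Z)^2$ and in $\Z/3\Z$, the component groups of $I_0^*$ and $IV^*$. By Lemma \ref{j0}, $\ker\Phi_6(\alpha^*)$ has rank $t=2$, resp.\ $4$, and discriminant group $(\Z/2\Z)^t\times(\Z/3\Z)^{t/2}$. It has $V_2=0$ by Lemma \ref{eigen}, and the argument above identifies it.
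\end{proof}

\begin{rem}
The introduction of \cite{GS} states that no generic surface with a non--symplectic automorphism of order $6$ has a symplectic one of that order. The two families above are exceptions. The theorem proved there, \cite[Theorem 8.1]{GS}, concerns surfaces which are generic for an automorphism of order $3$, and is not affected.
\end{rem}

\begin{prop}\label{families}
For $n=3,4,6$ there are infinitely many families, of dimension $3,2,1$ respectively, of K3 surfaces with a symplectic and a non--symplectic automorphism of order $n$. If $3\leq n\leq6$, $t=r-2$ and $\det T_X$ has a prime factor $p\geq11$, then any two such automorphisms of $X$ generate an infinite group.
\end{prop}

\begin{proof}
Let $T$ be $U\oplus U(3)\oplus A_2^2$, $A(-1)\oplus U(4)^2$ or $U(6)^2$ respectively. It is a summand of $M_n$ of rank $t=r-2$. It is also a $\Phi_n$--lattice, by \cite[Section 5]{GS} for $n=3$, and because $U^2=B_{12}$ for $n=4,6$. For a prime $p\equiv1\bmod n$, $T_p$ is the sum of two totally isotropic eigenlattices. Replace one of them by a sublattice of index $p$. This defines a $\Phi_n$--lattice $T'\subset T$ of index $p$, with $T'_p\simeq U^{t/2-1}\oplus U(p)$ and so $d^+(T'/pT')=r$. The periods in a $\zeta_n$--eigenspace of $T'$ form a ball of dimension $t/2-1$. A very general one gives a surface with transcendental lattice $T'$, and Theorem \ref{main} applies.

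Now suppose that the symplectic automorphism and the non--symplectic automorphism $\eta$ generate a finite group, with symplectic subgroup $G_0$. The lattice $S=H^2(X,\Z)^{G_0}$ is $\eta$--stable, has rank at most $r$, and contains $T_X$ and an $\eta$--invariant ample class. Hence $T_X=\ker\Phi_n(\eta^*|_S)$, and this lattice is unimodular at every prime not dividing $n|G_0|$. The primes dividing $n|G_0|$ are at most $7$.
\end{proof}

The second assertion applies to the very general members of the families just constructed when $p\geq11$, and to the surfaces of Theorem \ref{th:5} with $N>1$.

\section{Different orders}\label{sec:mn}

We prove Theorem \ref{pairs}.

\subsection{Restrictions and lifting}
Let $X$ be projective, with a symplectic automorphism of order $n$ and a Hodge isometry $g$ of order $m$. Then $\varphi(m)$ divides $t$, and $t<\rank M_n$. This leaves three cases to examine.

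{\it $n=4$ and $\varphi(m)=6$.} We may assume $m=7$ or $9$. Then $t=6$, the prime $2$ is inert in $F$, and $\theta$ is a unit at $2$. So $T_2=N(2^j)$ with $N$ even unimodular. The case $j=0$ is impossible, as the bilinear form of $M_4/2M_4$ has rank $2$. For $j\geq1$ we use Step 2 of Proposition \ref{dyadic}. If $j=1$, then $W=0$ and $T/2T$ would embed in the four--dimensional space $\bar I$. If $j\geq2$, then $\dim W=6$, so $\kappa(W')\geq5$. Both are impossible.

{\it $n=3$ and $\varphi(m)=8$.} Here $t=8$, and (b) gives $0<\dim V_3\leq4$. The classes of $3$ and $-1$ generate the units modulo $16$, $20$ and $8$. So Lemma \ref{eigen} excludes $m=16,20$. For $m=24$ it shows that $g$ has characteristic polynomial $x^4+1=(x^2+x-1)(x^2-x-1)$ on $V_3$. The kernels of the two factors are totally isotropic, so $d^-(V_3)=6$, contradicting (b). Hence $m=15$ or $30$. Moreover, if $\dim V_5<8$, then Lemma \ref{eigen} gives $d^+(T/5T)\geq12$, contradicting (a). So $5\nmid\det T$.

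{\it $n=2$ and $\varphi(m)=12$.} Here $t=12$, and (b) gives $0<\dim V_2\leq6$. The classes of $2$ and $-1$ generate the units modulo $13$, $21$ and $9$. So Lemma \ref{eigen} excludes $m=13,21,26,42$. For $m=36$ it shows that $V_2$ has dimension $6$ and type $-$, so $d^+(V_2)=8$, contradicting (b). Hence $m=28$.

Thus $(m,n)$ is in the list. We have also shown that for $n\geq3$ the hypotheses of Theorem \ref{lift} always hold, which proves the lifting statement.

\subsection{Existence}
Taking powers, it suffices to treat the pairs which are maximal for divisibility. A $\Phi_m$--lattice of signature $(2,\varphi(m)-2)$, with $\varphi(m)\leq10$, is the transcendental lattice of a K3 surface whose period is an eigenvector of $g$. If $\varphi(m)\neq8$, this surface has a non--symplectic automorphism of order $m$ by Theorem \ref{lift}.

{\it $3\leq n\leq6$ and $m=8,10,12$.} The form of $B_m=U\oplus C_m$ can be written $ab+k_1c^2+d(k_2c+k_3d)$. So $B_m(n)$ embeds primitively in the summand $U\oplus U(n)^2$ of $M_n$, by $(x,y;z)=(d,\,nk_2c+nk_3d;\,a,b,c,k_1c)$. The case $n=2$ follows from $n=4$.

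{\it $n=7,8$ and $m=4,6$.} The forms of $M_7$ and $M_8$ are $7xy+u^2+uv+2v^2$ and $8xy+u^2+2v^2$. We have the primitive embeddings
$$\begin{array}{|c|c|c|}
\hline
(m,n)&T&(x,y,u,v)\\ \hline
(4,7)&7(a^2+b^2)&(b,\,-a-b,\,-a-4b,\,2a+b)\\ \hline
(6,7)&7(a^2+ab+b^2)&(a,\,-b,\,-a-b,\,2a+2b)\\ \hline
(4,8)&4(a^2+b^2)&(a,\,-b,\,2a+2b,\,0)\\ \hline
(6,8)&8(a^2+ab+b^2)&(a,\,-b,\,0,\,2a+2b)\\ \hline
\end{array}$$

{\it $n=2,3$ and $m=14,18$; $n=2$ and $m=22$.} By \cite{Ko} there is a $\Phi_{m/2}$--lattice $L$ of signature $(2,\varphi(m)-2)$ whose determinant is a prime. With $-g$ it is a $\Phi_m$--lattice. By \eqref{eq:d}, $d^\pm(L/pL)\leq\varphi(m)+2$ for all $p$. The lattice $T=L(n)$ has $V_n=0$ and $W_n=L/nL$, so it satisfies (a) and (b). Apply Theorem \ref{crit}.

The remaining pairs are realized by the following elliptic K3 surfaces, with 2--form $dx\wedge ds/y$. The last column gives the symplectic automorphism, either as a map or as a torsion section by which one translates.
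$$\begin{array}{|c|c|c|c|}
\hline
(m,n)&y^2=&\mbox{non--symplectic}&\mbox{symplectic}\\ \hline
(30,3)&x^3+(s^5-1)^2&(\zeta_3x,-y,\zeta_5s)&\mbox{section }(0,s^5-1)\\ \hline
(30,2)&x^3+s^{10}+1&(\zeta_3x,-y,\zeta_5s)&(x,-y,-s)\\ \hline
(24,2)&x^3+s^8+1&(\zeta_3x,y,\zeta_8s)&(x,-y,-s)\\ \hline
(16,2)&x^3+x+s^8&(-x,iy,\zeta_{16}s)&(x,-y,-s)\\ \hline
(20,2)&x^3+(s^5-1)x&(-x,iy,\zeta_5s)&\mbox{section }(0,0)\\ \hline
(28,2)&x^3+(s^7-1)x&(-x,iy,\zeta_7s)&\mbox{section }(0,0)\\ \hline
\end{array}$$

\subsection{Failure of lifting for $n=2$}
Let $T$ be the transcendental lattice of the last surface in the table. It has rank $12$, so it is the whole kernel of $\Phi_{28}$, and it is unimodular at $29$ by \eqref{eq:kill}. Let $\mathfrak p$ be a prime of $\Z[\zeta_{28}]$ above $29$, and put $T'=\mathfrak pT$, with the induced Hodge structure. Then $T'_p=T_p$ for $p\neq29$, while $T'_{29}\simeq U^5\oplus U(29)$ and $d^+(T'/29T')=14$. By Lemma \ref{hasse}, $T'$ embeds primitively in a lattice in the genus of $M_2$, hence in $\Lambda$. It is therefore the transcendental lattice of a projective K3 surface with a symplectic involution and a Hodge isometry of order $28$. If an automorphism $\eta$ of order $28$ induced this isometry, then $T'=\ker\Phi_{28}(\eta^*)$ for reasons of rank. Since $29\mid\det T'$, this contradicts \eqref{eq:kill}. \qed

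\begin{thebibliography}{GS2}

\bibitem[AST]{AST} M. Artebani, A. Sarti, S. Taki, {\it K3 surfaces with non-symplectic automorphisms of prime order}, Math. Z. {\bf 268} (2011), 507--533.

\bibitem[BF]{BF} E. Bayer-Fluckiger, {\it K3 surfaces with maximal complex multiplication}, arXiv:2408.11643.

\bibitem[Br]{Br} S. Brandhorst, {\it The classification of purely non-symplectic automorphisms of high order on K3 surfaces}, arXiv:1604.08875.

\bibitem[BH]{BH} S. Brandhorst, T. Hofmann, {\it Finite subgroups of automorphisms of K3 surfaces}, arXiv:2112.07715.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, {\it Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[GS]{GS} A. Garbagnati, A. Sarti, {\it On symplectic and non--symplectic automorphisms of K3 surfaces}, arXiv:1006.1604. All references are to the version of June 2010.

\bibitem[GS1]{GS1} A. Garbagnati, A. Sarti, {\it Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra {\bf 318} (2007), 323--350.

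\bibitem[GS2]{GS2} A. Garbagnati, A. Sarti, {\it Elliptic fibrations and symplectic automorphisms on K3 surfaces}, Comm. Algebra {\bf 37} (2009), 3601--3631.

\bibitem[Ha]{Ha} K. Hashimoto, {\it Finite symplectic actions on the K3 lattice}, Nagoya Math. J. {\bf 206} (2012), 99--153.

\bibitem[Hu]{Hu} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Ja]{Ja} R. Jacobowitz, {\it Hermitian forms over local fields}, Amer. J. Math. {\bf 84} (1962), 441--465.

\bibitem[Kn]{Kn} M. Kneser, {\it Quadratische Formen}, Springer, 2002.

\bibitem[Ko]{Ko} S. Kond\=o, {\it Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J. Math. Soc. Japan {\bf 44} (1992), 75--98.

\bibitem[Mo]{Mo} D. R. Morrison, {\it On K3 surfaces with large Picard number}, Invent. Math. {\bf 75} (1984), 105--121.

\bibitem[N1]{N1} V. V. Nikulin, {\it Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

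\bibitem[N2]{N2} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[Sc]{Sc} W. Scharlau, {\it Quadratic and Hermitian forms}, Springer, 1985.

\end{thebibliography}

\end{document}
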